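\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cd}{cd}
\newcommand{\mb}{\mathbb}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\RG}{{\rm R}\Gamma}
\newcommand{\Lo}{\otimes^{\rm L}}

\begin{document}

\title{Dualizing complexes in families of graded algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in a noetherian flat family of connected graded
algebras, the fibres which have a balanced dualizing complex form a
Zariski open set, as do the Artin-Schelter Gorenstein fibres and the
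Artin-Schelter regular fibres. No polynomial identity is assumed. We
deduce that the Hochster-Roberts theorem holds on an open set of
parameters for every noetherian quantization of a polynomial ring.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{\bf Introduction}
\label{sec0}

Balanced dualizing complexes were introduced by Yekutieli \cite{Ye}
in order to carry local duality over to noncommutative graded rings.
Van den Bergh \cite{VdB} proved that a noetherian connected graded
algebra has one exactly when, on both sides, it satisfies the
condition $\chi$ of Artin and Zhang \cite{AZ} and has finite
cohomological dimension. These are the hypotheses under which Serre's
finiteness and duality theorems are available for noncommutative
projective schemes \cite{AZ, YZ}. They hold for commutative algebras,
and for noetherian Artin-Schelter (AS) regular and AS-Gorenstein
algebras, but not for all noetherian algebras.

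Many of the algebras of interest depend on parameters, and are well
understood only at a special value. One would like to know that good
homological behavior at that value persists nearby. To make this
precise, let $C$ be a commutative noetherian ring. A \emph{family}
over $C$ is an $\mb{N}$-graded $C$-algebra $A$ with $A_0=C$, which is
flat over $C$ and noetherian on both sides. Its \emph{fibre} at
$\p\in\Spec C$ is $A|_\p=A\otimes_C\kappa(\p)$, a noetherian connected
graded algebra over the residue field $\kappa(\p)$.

Recently St-Pierre \cite{St} studied such families over a smooth
affine variety. She proved that if one closed fibre is
AS-Cohen-Macaulay and satisfies $\chi$, and the ground field is
uncountable, then the closed fibres outside a countable union of
hypersurfaces are AS-Cohen-Macaulay. When $A$ satisfies a polynomial
identity (PI), she obtained a Zariski open set, both for this property
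and for the AS-Gorenstein property \cite[Theorem A]{St}. She also
asked whether AS-regularity is an open condition
\cite[Question 4.13]{St}. The PI hypothesis is a serious restriction;
it fails already for the quantum plane over $k[q^{\pm1}]$.

The main objective of this paper is to prove openness without it.

\begin{theorem}
\label{thm0.1}
Let $C$ be a finitely generated algebra over a field or over $\mb{Z}$,
and let $A$ be a family over $C$. For each of the following
properties, the set of $\p$ such that $A|_\p$ has the property is open
in $\Spec C$.
\begin{enumerate}
\item[(a)] It has a balanced dualizing complex.
\item[(b)] It is AS-Gorenstein of dimension $d$.
\item[(c)] It is AS-regular of dimension $d$.
\end{enumerate}
Part {\rm (c)} holds over every commutative noetherian ring $C$.
\end{theorem}

Part (c) answers St-Pierre's question, and is the easiest of the
three. The difficulty in (a) and (b) is that each property asks for
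the vanishing or finiteness of infinitely many Ext groups, and each
group might require a further shrinking of the base. We overcome this
by showing that a dualizing complex can be recognized from finitely
many Ext groups [Theorem \ref{thm2.2}]. Neither $\chi$ nor finite
injective dimension is assumed in this test; both are among its
conclusions. The test is a relative of the theorem that Bass numbers
have no gaps, proved for commutative rings in \cite{FFGR} and extended
to certain noncommutative rings by Wu and Zhang \cite{WZ}. It also
resembles Farrell's criterion for Poincar\'e duality groups \cite{Fa}.

Our second result concerns invariant theory. Hochster and Roberts
\cite{HR} proved that the invariants of a linearly reductive group
acting on a polynomial ring form a Cohen-Macaulay ring. For finite
groups there is a noncommutative version due to J{\o}rgensen and Zhang
\cite{JZ}. For infinite groups acting on a quantization of a
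polynomial ring, St-Pierre proved the analogous statement for very
general parameters over an uncountable field, and on an open set when
$A$ is PI \cite[Theorem B]{St}. We obtain an open set in all cases,
together with local duality for the invariant rings.

\begin{theorem}
\label{thm0.2}
Let $C$ be a finitely generated algebra over an algebraically closed
field $k$, and let $A$ be a family over $C$ whose fibre $S$ at some
closed point $\q$ is a commutative polynomial ring. Let a linearly
reductive group $G$ act rationally on $A$ by graded $C$-algebra
automorphisms. Then for all $\p$ in an open neighborhood of $\q$, the
ring $(A|_\p)^G$ is AS-Cohen-Macaulay of dimension $\dim S^G$ and has
a balanced dualizing complex. If $S^G$ is Gorenstein, the neighborhood
can be chosen so that these rings are AS-Gorenstein.
\end{theorem}

The following two special cases of Theorem \ref{thm0.1} seem worth
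recording.

\begin{corollary}
\label{cor0.3}
Let $A$ and $C$ be as in Theorem {\rm \ref{thm0.1}}.
\begin{enumerate}
\item[(a)] If $A|_\q$ is commutative, then all fibres in a
neighborhood of $\q$ satisfy $\chi$ and have finite cohomological
dimension.
\item[(b)] Let $C=\mb{Z}$. If $A\otimes\mb{Q}$, or one of the algebras
$A\otimes\mb{F}_p$, has a property listed in Theorem
{\rm \ref{thm0.1}}, then so do $A\otimes\mb{Q}$ and all but finitely
many $A\otimes\mb{F}_p$.
\end{enumerate}
\end{corollary}

Finally, we show that the locus of AS-Cohen-Macaulay fibres with a
balanced dualizing complex is open when the base is a curve or the
family is strongly noetherian [Theorem \ref{thm5.1}]. We do not know
whether these extra hypotheses are needed.

\section{\bf Preliminaries}
\label{sec1}

In this section we fix notation and collect the standard facts that we
will use. All modules are graded, and $\Hom$ and $\Ext$ denote the
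graded versions, summed over all degrees. Modules are right modules
unless otherwise stated, and left $A$-modules are regarded as modules
over the opposite ring $A^o$. The base ring acts centrally on
bimodules, so that a bimodule is a module over $A^e=A^o\otimes_C A$.
We call a module \emph{finite} if it is finitely generated, and a
bimodule finite if it is finitely generated on each side. The degree
shift is $M(s)$ and the shift of complexes is $X[i]$. We write
$X\in D^{\geq n}$ if $H^i(X)=0$ for $i<n$, and similarly for
$D^{\leq n}$.

Let $A$ be a family over $C$ and put $\m=A_{\geq 1}$. Each $A_n$ is a
finitely generated projective $C$-module, and $A$ is a finitely
generated $C$-algebra. Local cohomology is given by
$$H^i_\m(M)=\varinjlim_j \Ext^i_A(A/A_{\geq j},M).$$
It is the cohomology of the derived functor $\RG_\m$ of the torsion
functor $\Gamma_\m$. We use $\m^o$ for the left-handed versions. Since
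$A$ and $A/A_{\geq j}$ are flat over $C$, a free resolution of
$A/A_{\geq j}$ remains exact on every fibre. Thus if $B=A|_\p$ and $M$
is a $B$-module, then
\begin{equation}
\label{E1.0.1}\tag{E1.0.1}
\Ext^i_A(A/A_{\geq j},M)\cong \Ext^i_B(B/B_{\geq j},M).
\end{equation}

Now let $B$ be a noetherian connected graded algebra over a field $k$,
and write $M^*$ for the graded $k$-dual of $M$. On either side, $B^*$
is the injective hull of $k$. We say that $B$ satisfies $\chi$ if
$\Ext^i_B(k,M)$ is finite dimensional for all $i$ and all finite $M$.
The \emph{cohomological dimension} $\cd B$ is the supremum of the $i$
such that $H^i_\m(M)\neq0$ for some finite $M$. The algebra $B$ is
\emph{AS-Cohen-Macaulay} of dimension $d$ if $H^i_\m(B)$ and
$H^i_{\m^o}(B)$ are nonzero exactly for $i=d$. It is
\emph{AS-Gorenstein} of dimension $d$ if, on both sides, it has
injective dimension $d$ and $\Ext^i(k,B)$ is zero for $i\neq d$ and
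one dimensional for $i=d$. If moreover $B$ has finite global dimension
and polynomial growth, it is \emph{AS-regular} \cite{ASc}.

A \emph{dualizing complex} for $B$ is a bounded complex $R$ of
bimodules with finite cohomology, which has finite injective dimension
on both sides, and for which the homothety maps
$$B\to\RHom_B(R,R)\qquad\text{and}\qquad B\to\RHom_{B^o}(R,R)$$
are isomorphisms. In this case $\RHom_B(-,R)$ is a duality between the
bounded derived categories of finite right and left modules
\cite[Section 3]{Ye}. It is \emph{balanced} if $\RG_\m(R)$ and
$\RG_{\m^o}(R)$ are isomorphic to the bimodule $B^*$. We call a
dualizing complex \emph{normalized} if $\Ext^i_B(k,R)$ and
$\Ext^i_{B^o}(k,R)$ are zero for $i\neq0$ and one dimensional for
$i=0$. Up to a degree shift, this is Yekutieli's notion of a
pre-balanced dualizing complex. A balanced dualizing complex is
normalized, and $B$ is AS-Gorenstein of dimension $d$ if and only if
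$B[d]$ is a normalized dualizing complex.

\begin{theorem}
\label{thm1.1} \cite[Theorem 6.3]{VdB}
The algebra $B$ has a balanced dualizing complex if and only if $B$
and $B^o$ satisfy $\chi$ and have finite cohomological dimension. The
balanced dualizing complex is then $\RG_\m(B)^*$.
\end{theorem}

The ring $A^e$ need not be noetherian. The next lemma is an adequate
substitute.

\begin{lemma}
\label{lem1.2}
Let $A$ be a family over $C$. Every bounded complex of bimodules with
finite cohomology is quasi-isomorphic to a bounded above complex of
finitely generated free $A^e$-modules.
\end{lemma}

\begin{proof}
We first resolve $A$. Consider the left bounded bimodules $\Omega$
which are projective as left modules and for which $C\otimes_A\Omega$
is a finite right module. By the graded Nakayama lemma there is a
surjection $P\to\Omega$ with $P$ finitely generated and free over
$A^e$. It splits as a map of left modules. So its kernel $\Omega'$ is
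left projective, and $C\otimes_A\Omega'$ is a submodule of the
noetherian module $C\otimes_AP$. Thus $\Omega'$ has the same
properties as $\Omega$. Starting from $\Omega=A$, we obtain a
resolution $P_\bullet\to A$ by finitely generated free $A^e$-modules.

Recall that a complex admitting a resolution as in the lemma is called
pseudo-coherent. Such complexes are closed under cones, and a bounded
above complex of pseudo-coherent modules is pseudo-coherent. Let $M$
be a finite bimodule. Applying $-\otimes_CA$ to a resolution of the
left module $M$ shows that $M\otimes_CA$ is pseudo-coherent over
$A^e$. Since $M\otimes_AP_\bullet$ is a resolution of $M$ by finite
sums of shifts of $M\otimes_CA$, the same holds for $M$. The general
case follows by taking cones.
\end{proof}

We will use two facts from commutative algebra. The first is proved by
splitting off contractible summands, and the second is Nagata's
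criterion \cite[Theorem 24.2]{Ma}.

\begin{lemma}
\label{lem1.3}
Let $C$ be a commutative noetherian ring.
\begin{enumerate}
\item[(a)] Suppose $C$ is local with residue field $\kappa$, and let
$X$ be a bounded below complex of finitely generated free $C$-modules.
Then $X$ is homotopy equivalent to a complex whose $i$th term is free
of rank $\dim_\kappa H^i(X\otimes_C\kappa)$.
\item[(b)] A subset $U\subseteq\Spec C$ is open if it is stable under
generization and, for each $\p\in U$, contains a nonempty open subset
of $\Spec C/\p$.
\end{enumerate}
\end{lemma}

\section{\bf A finite test for dualizing complexes}
\label{sec2}

Throughout this section $B$ is a noetherian connected graded algebra
over a field $k$. We begin with a replacement for the \v{C}ech
complex.

\begin{lemma}
\label{lem2.1}
There is a complex $F=(F^0\to F^1\to\cdots)$ of bimodules, each free
as a left module, such that $X\otimes_BF\cong\RG_\m(X)$, naturally in
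the bounded below complex $X$ of right modules or bimodules.
Symmetrically, there is a complex $F'$ with
$F'\otimes_BX\cong\RG_{\m^o}(X)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem1.2} there is a bimodule resolution $P_\bullet\to B$
with $P_i=B\otimes V_i\otimes B$ and $V_i$ finite dimensional. Put
$N_j=B/B_{\geq j}$. Then $N_j\otimes_BP_\bullet$ is a resolution of
the bimodule $N_j$ whose terms are finite free right modules. Let
$$F=\varinjlim_j\Hom_B(N_j\otimes_BP_\bullet,B),$$
so that $F^i\cong B\otimes V_i^*\otimes B^*$. We have
$X\otimes_BF\cong\varinjlim_j\Hom_B(N_j\otimes_BP_\bullet,X)$, and
this computes $\RG_\m(X)$.
\end{proof}

The tensor product in the lemma is the ordinary one. As $F$ is
unbounded, it need not agree with the derived tensor product. For this
reason we will pass to a bounded quotient of $F$ in the next proof.

\begin{theorem}
\label{thm2.2}
Let $a\geq0$, and let $R\in D^{\geq -a}$ be a bounded complex of
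bimodules with finite cohomology. Suppose that the following hold over
both $B$ and $B^o$.
\begin{enumerate}
\item[(i)] $\Ext^i(k,R)$ is zero for $i<0$ and for $i=1$, and is one
dimensional for $i=0$.
\item[(ii)] The homothety $B\to\RHom(R,R)$ induces an isomorphism on
$H^i$ for all $i\leq a$.
\end{enumerate}
Then $R$ is a normalized dualizing complex, and $B$ has a balanced
dualizing complex. Moreover, there is an integer $s$ such that
\begin{equation}
\label{E2.2.1}\tag{E2.2.1}
H^i_\m(M)\cong\Ext^{-i}_B(M,R)^*(s)
\end{equation}
as graded vector spaces for all finite $M$, and similarly on the left.
\end{theorem}

\begin{proof}
After truncating, we may assume that $R^i=0$ for $i<-a$ and for
$i\gg0$. Put $H=H^0_\m(R)$ and $H'=H^0_{\m^o}(R)$.

\emph{Step 1: $\RG_\m(R)\in D^{\geq0}$, and $H$ is a shift of $B^*$ as
a left module.} Let $N$ be a finite dimensional right module. By (i)
and induction on $\dim N$, the group $\Ext^i_B(N,R)$ vanishes for
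$i<0$ and $i=1$, and has dimension $\dim N$ for $i=0$. Hence
$\RG_\m(R)\in D^{\geq0}$, and therefore
$$\Hom_B(N,H)\cong\Ext^0_B(N,\RG_\m(R))\cong\Ext^0_B(N,R).$$
Taking $N=k$, we see that the torsion right module $H$ has a one
dimensional socle, so it embeds in some $B^*(s)$. Taking
$N=B/B_{\geq j}$, we see that the submodules of $H$ and $B^*(s)$
annihilated by $B_{\geq j}$ have the same finite dimension. Thus
$H\cong B^*(s)$ as a right module. By symmetry,
$\RG_{\m^o}(R)\in D^{\geq0}$ and $H'$ is a shift of $B^*$ as a left
module.

In particular $H$ and $H'$ vanish in large degrees, so they are
torsion on both sides. We now use the fact that the left and right
derived torsion functors commute, as in \cite[Section 4]{VdB}. By
Lemma \ref{lem2.1}, computing $H^0(F'\otimes_BR\otimes_BF)$ in two
ways gives bimodule isomorphisms
$$H=\Gamma_{\m^o}(H)\cong H^0(F'\otimes_BR\otimes_BF)
\cong\Gamma_\m(H')=H'.$$
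So $H\cong B^*(s)$ as a left module too.

\emph{Step 2: $\Ext^i_B(M,R)=0$ for all $i>0$ and all finite $M$.} In
this step we work in the derived category of left modules. Let $E$ be
the quotient complex $(F^0\to\cdots\to F^{a+1})$ of $F$, and put
$X=R\otimes_BE$. The kernel of $R\otimes_BF\to X$ has no terms in
degrees less than $2$. By Step 1, it follows that $X\in D^{\geq0}$ and
$H^0(X)\cong B^*(s)$. This is an injective left module, so the
canonical map $B^*(s)\to X$ is a split monomorphism. Applying
$\RHom_{B^o}(R,-)$, we obtain a split monomorphism
$$\alpha:R^*(s)\longrightarrow\RHom_{B^o}(R,X).$$

Let $Z$ be the cone of the unit of adjunction
$$\eta:E\longrightarrow\RHom_{B^o}(R,R\otimes_BE)=\RHom_{B^o}(R,X).$$
We claim that $Z\in D^{\geq a+1}$. If $E$ is replaced by $B$, this is
hypothesis (ii). It remains true if $E$ is replaced by any free left
module, because $R$ is bounded and has a resolution by finite free
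left modules, so that the construction commutes with direct sums.
Since $E$ is a bounded complex of free modules in nonnegative degrees,
the claim follows.

On the other hand $R^*(s)\in D^{\leq a}$, so every morphism
$R^*(s)\to Z$ is zero. Hence $\alpha$ factors through $\eta$. As
$\alpha$ is split, $R^*(s)$ is a direct summand of $E$. For a finite
right module $M$, the complex
$$\RHom_B(M,R)^*(s)\cong M\Lo_BR^*(s)$$
is then a direct summand of $M\otimes_BE$, which has no terms in
negative degrees. This proves Step 2.

\emph{Step 3: Conclusion.} By Step 2 and Baer's criterion, $R$ has
finite injective dimension on the right. Since $R\in D^{\geq-a}$ has
finite cohomology, Step 2 also gives $\Ext^i_B(R,R)=0$ for $i>a$. The
same statements hold on the left. Together with (i) and (ii), they
show that $R$ is a normalized dualizing complex.

Write $D=\RHom_B(-,R)$ and let $M$ be finite. Then $Dk$ is a degree
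shift of $k$, so $\Ext^i_B(k,M)\cong\Ext^i_{B^o}(DM,Dk)$ is finite
dimensional. Thus $B$ satisfies $\chi$. Each $D(B/B_{\geq j})$ is
concentrated in degree $0$, and the direct limit of these left modules
is $H\cong B^*(s)$. Therefore
$$H^i_\m(M)\cong\varinjlim_j\Ext^i_{B^o}(DM,D(B/B_{\geq j}))
\cong\Ext^i_{B^o}(DM,B^*(s))\cong H^{-i}(DM)^*(s).$$
This is \eqref{E2.2.1}, and it shows that $\cd B\leq a$. The same
holds for $B^o$, so $B$ has a balanced dualizing complex by Theorem
\ref{thm1.1}.
\end{proof}

\begin{corollary}
\label{cor2.3}
If $W$ is a bimodule such that $W[d]$ is a normalized dualizing
complex, then $B$ is AS-Cohen-Macaulay of dimension $d$, has a
balanced dualizing complex, and satisfies $\cd B=\cd B^o=d$.
\end{corollary}

\begin{proof}
Apply the theorem with $a=d$, and take $M=B$ in \eqref{E2.2.1}.
\end{proof}

\section{\bf Generization and specialization}
\label{sec3}

From now on $A$ is a family over $C$. For an $A$-module or bimodule
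$W$ we write $W|_\p=W\otimes_C\kappa(\p)$. Note that if $C$ is
replaced by a factor ring or a localization, then $A$ gives rise to a
family over the new base, with the same fibres at the remaining
points. In this section we establish the two conditions needed to
apply Lemma \ref{lem1.3}(b).

\subsection{Passing to a more general fibre}

\begin{lemma}
\label{lem3.1}
Let $\p\subseteq\q$ be primes of $C$. If $A|_\q$ satisfies $\chi$ and
$\cd A|_\q\leq e$, then the same is true of $A|_\p$.
\end{lemma}

\begin{proof}
We may assume that $C$ is local with maximal ideal $\q$. Call a finite
$A$-module $M$ \emph{good} if
\begin{enumerate}
\item[(1)] each $\Ext^i_A(C,M)$ vanishes in large degrees, and
\item[(2)] $H^i_\m(M)=0$ for $i>e$.
\end{enumerate}
The groups $\Ext^i_A(A/A_{\geq j},M)$ are always left bounded, with
graded pieces finitely generated over $C$. The module
$A_{\geq j}/A_{\geq j+1}$ is a finite sum of copies of $C(-j)$. So if
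(1) holds, then the direct system defining $H^i_\m(M)$ is eventually
constant in each degree, and each $H^i_\m(M)_n$ is a finitely
generated $C$-module.

We claim that every finite module $M$ is good. Good modules are closed
under extensions, and by noetherian induction we may assume that all
proper factors of $M$ are good. If $\q M=0$, the claim follows from
the hypothesis and \eqref{E1.0.1}. Otherwise choose $\pi\in\q$ with
$\pi M\neq0$. If $\pi$ is not injective on $M$, then $\pi M$ and
$M/\pi M$ are both isomorphic to proper factors of $M$, and we are
done. If $\pi$ is injective, there are embeddings
$$\Ext^i_A(C,M)/\pi\Ext^i_A(C,M)\hookrightarrow\Ext^i_A(C,M/\pi M),
\qquad H^i_\m(M)/\pi H^i_\m(M)\hookrightarrow H^i_\m(M/\pi M).$$
Nakayama's lemma, applied in each degree, gives first (1) and then
(2). This proves the claim.

Every finite $A|_\p$-module is the localization at $\p$ of a finite
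$A/\p A$-module. The functors in (1) and (2) commute with localization
over $C$, so the result follows from \eqref{E1.0.1}.
\end{proof}

\begin{lemma}
\label{lem3.2}
Let $W$ be a finite $A$-bimodule which is flat over $C$, and let
$\p\subseteq\q$. If $W|_\q[d]$ is a normalized dualizing complex for
$A|_\q$, then $W|_\p[d]$ is a normalized dualizing complex for
$A|_\p$.
\end{lemma}

\begin{proof}
Again assume that $(C,\q)$ is local. Choose resolutions $L\to C$ and
$L'\to W$ by finite free right modules. By flatness they remain
resolutions on each fibre. In each internal degree, $\Hom_A(L,W)$ and
the cone of the homothety $A\to\Hom_A(L',W)$ are bounded below
complexes of finitely generated free $C$-modules, and their formation
commutes with passage to fibres. By Lemma \ref{lem1.3}(a), the first
complex is homotopy equivalent over $C$ to a degree shift of $C[-d]$,
and the second is contractible. The same holds on the left. Hence
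$W|_\p[d]$ satisfies the hypotheses of Theorem \ref{thm2.2}.
\end{proof}

\subsection{Spreading out from the generic fibre}

In this subsection $C$ is a domain with fraction field $K$, and
$A_K=A\otimes_CK$. To \emph{shrink} $C$ means to replace it by
$C[f^{-1}]$ for some $f\neq0$. Since $C$ is central, a finite
$A$-module $M$ with $M\otimes_CK=0$ becomes zero after shrinking.

\begin{lemma}
\label{lem3.3}
Let $R_K$ be a bounded complex of $A_K$-bimodules with finite
cohomology. After shrinking $C$, there is a bounded complex $R$ of
$A$-bimodules with finite cohomology such that $R\otimes_CK\cong R_K$
in the derived category. If $R_K$ is a single bimodule, then $R$ can
be taken to be a bimodule which is torsionfree over $C$.
\end{lemma}

\begin{proof}
Suppose first that $R_K$ is a bimodule. Choose homogeneous elements
$m_1,\dots,m_r$ which generate it on each side, and a finite set of
homogeneous algebra generators $x$ of $A$. After clearing finitely
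many denominators, we have $xm_i\in\sum_jm_jA$ and
$m_ix\in\sum_jAm_j$ for all $x$ and $i$. Then
$R=\sum_jm_jA=\sum_jAm_j$ is as required.

In general we use induction on the number of nonzero cohomology
modules. By truncation, $R_K$ is the cone of a morphism
$X\otimes_CK\to Y\otimes_CK$, where $X$ and $Y$ are bounded complexes
of $A$-bimodules with finite cohomology. By Lemma \ref{lem1.2},
$$\Ext^0_{A^e}(X,Y)\otimes_CK\cong
\Ext^0_{A_K^e}(X\otimes_CK,Y\otimes_CK).$$
So after shrinking, the morphism comes from a morphism $X\to Y$. Let
$R$ be its cone.
\end{proof}

The cohomology of $R$ is not known to be generically flat over $C$. We
avoid this issue by using derived fibres over a regular base.

\begin{lemma}
\label{lem3.4}
Assume that $C$ is regular of finite Krull dimension $h$. Let $R$ be a
bounded complex of $A$-bimodules with finite cohomology, such that
$R\otimes_CK$ is a normalized dualizing complex for $A_K$. After
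shrinking $C$, the complex $R\Lo_C\kappa(\p)$ is a normalized
dualizing complex for $A|_\p$ for every $\p\in\Spec C$.
\end{lemma}

\begin{proof}
Each $\kappa=\kappa(\p)$ has flat dimension at most $h$ over $C$.
Hence
\begin{equation}
\label{E3.4.1}\tag{E3.4.1}
X\in D^{\geq n}\quad\Longrightarrow\quad X\Lo_C\kappa\in D^{\geq n-h}.
\end{equation}
Choose $b\geq0$ with $R\in D^{\geq-b}$ and put $a=b+h$. Then
$\overline R=R\Lo_C\kappa$ is a bounded complex of $A|_\p$-bimodules
in $D^{\geq-a}$. Resolving $R$ by finite free modules on either side
shows that its cohomology is finite. Note that $a$ does not depend on
$\p$. If $L$ is a bounded complex of right $A$-modules with finite
cohomology, then
\begin{equation}
\label{E3.4.2}\tag{E3.4.2}
\RHom_A(L,R)\Lo_C\kappa\cong\RHom_A(L,\overline R)\cong
\RHom_{A|_\p}(L\Lo_C\kappa,\overline R).
\end{equation}
For the first isomorphism, resolve $L$ by finite free $A$-modules and
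$\kappa$ by a bounded complex of flat $C$-modules. The second is
adjunction, using the flatness of $A$.

Let $X=\RHom_A(C,R)$, and let $Y$ be the cone of the homothety
$A\to\RHom_A(R,R)$. These are bounded below complexes of left
$A$-modules. Their cohomology modules are finite, because $A$ is
noetherian and the cohomology of $R$ is finite on both sides. By
hypothesis $Y\otimes_CK$ is acyclic, and the cohomology of
$X\otimes_CK$ is one dimensional and lies in degree $0$. Shrinking
finitely many times, we may therefore assume that
$$H^i(Y)=0\ \text{ for } i\leq a+h,\qquad
H^i(X)=0\ \text{ for } i\leq h+1,\ i\neq0,\qquad \m H^0(X)=0.$$
Now $H^0(X)$ is a finitely generated $C$-module of rank one, and after
shrinking again it is free.

By \eqref{E3.4.1} we have $Y\Lo_C\kappa\in D^{\geq a+1}$. Likewise the
cone of $H^0(X)\otimes_C\kappa\to X\Lo_C\kappa$ lies in $D^{\geq2}$.
In view of \eqref{E3.4.2}, these statements give conditions (ii) and
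(i) of Theorem \ref{thm2.2} for $\overline R$ on the right. After a
further shrinking the conditions hold on the left as well, and the
theorem applies for every $\p$.
\end{proof}

\section{\bf Proof of the main results}
\label{sec4}

Except in the proof of Theorem \ref{thm0.1}(c), we now assume that $C$
is finitely generated over a field or over $\mb{Z}$. We use this only
to know that each domain $C/\p$ has finite dimension and becomes
regular after shrinking. Two of our results rest on the following
statement.

\begin{lemma}
\label{lem4.1}
Let $W$ be a finite $A$-bimodule which is flat over $C$. The set $U$
of primes $\p$ such that $W|_\p[d]$ is a normalized dualizing complex
for $A|_\p$ is open.
\end{lemma}

\begin{proof}
By Lemma \ref{lem3.2}, $U$ is stable under generization. Let
$\p\in U$. Replace $C$ by $C/\p$ and shrink so that $C$ is regular.
Since $W$ is flat, its derived fibres are its ordinary fibres. So
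Lemma \ref{lem3.4}, applied to $R=W[d]$, shows that $U$ contains a
nonempty open subset of $\Spec C/\p$. Now use Lemma \ref{lem1.3}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0.1}]
(a) The set in question is stable under generization, by Theorem
\ref{thm1.1} and Lemma \ref{lem3.1} applied to $A$ and $A^o$. By Lemma
\ref{lem1.3}(b), it remains to consider the case where $C$ is a
regular domain and $A_K$ has a balanced dualizing complex $R_K$. After
shrinking, $R_K$ comes from a complex $R$ as in Lemma \ref{lem3.3}.
After shrinking again, every fibre has a normalized dualizing complex
by Lemma \ref{lem3.4}, and hence a balanced one by Theorem
\ref{thm2.2}.

(b) This is the case $W=A$ of Lemma \ref{lem4.1}.

(c) Here $C$ is any commutative noetherian ring. Suppose that $A|_\q$
is AS-regular of dimension $d$. We freely replace $\Spec C$ by smaller
affine neighborhoods of $\q$. Let $\Omega$ be the $d$th syzygy in a
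resolution of $C$ by finite free right $A$-modules. It is flat over
$C$, and $\Omega|_\q$ is a $d$th syzygy of $\kappa(\q)$, hence is
free. Lift a basis to obtain a map $\phi:P\to\Omega$ with $P$ finite
and free. In each degree, $\phi$ is a map of finitely generated
projective $C$-modules which is bijective on the fibre at $\q$, so
$\phi\otimes_CC_\q$ is an isomorphism. The kernel and cokernel of
$\phi$ are finite $A$-modules, so they vanish near $\q$. Thus $C$ has
a resolution $L$ of length $d$ by finite free modules. It restricts to
a resolution of each $\kappa(\p)$, and so all fibres have global
dimension at most $d$.

By Lemma \ref{lem1.3}(a), the localization at $\q$ of $\Hom_A(L,A)$
has cohomology only in degree $d$, and this cohomology is free of rank
one over $C_\q$. The modules $\Ext^i_A(C,A)$ for $i\neq d$ and
$\m\Ext^d_A(C,A)$ are finite, so we may assume that they vanish, and
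then that $\Ext^d_A(C,A)$ is free of rank one over $C$. Now
$\Hom_A(L,A)$ is a bounded complex of flat $C$-modules with flat
cohomology, so its cohomology commutes with passage to fibres. This
gives the Gorenstein condition for every fibre on the right, and the
left side is similar. Finally, the Hilbert series of $A|_\p$ is
locally constant in $\p$, so the fibres near $\q$ have polynomial
growth.
\end{proof}

For Theorem \ref{thm0.2} we need a flat lift of the canonical module
of $S^G$. Canonical modules of invariant rings were described
precisely by Knop \cite{Kn}; the following weak form suffices here.
For a character $\theta$ of $G$ and a representation $V$, let
$V^\theta$ denote the subspace on which $G$ acts by $\theta$.

\begin{lemma}
\label{lem4.2}
Let $S$ and $G$ be as in Theorem {\rm \ref{thm0.2}}. Then $S^G$ is
Cohen-Macaulay, and its canonical module is isomorphic to a degree
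shift of $S^\theta$ for some character $\theta$.
\end{lemma}

\begin{proof}
The ring $T=S^G$ is a normal domain, and it is Cohen-Macaulay by
\cite{HR}. Its canonical module is reflexive of rank one, so up to
shift it is a homogeneous ideal $I$ with $I=(I^{-1})^{-1}$. Let $f$ be
the greatest common divisor of the elements of $I$ in the factorial
ring $S$. It is homogeneous and unique up to a scalar, so $G$ acts on
$kf$ by a character, say $\theta^{-1}$.

Clearly $I\subseteq fS\cap T$. Conversely, let $t\in fS\cap T$ and
$x\in I^{-1}$. Since $xI\subseteq S$, we have $xf\in S$. So $xt$ is an
invariant element of $S$. Thus $t\in(I^{-1})^{-1}=I$, and
$I=fS\cap T=fS^\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0.2}]
Let $\theta$ be as in Lemma \ref{lem4.2}, and put $B=A^G$ and
$W=A^\theta$. Since $G$ is linearly reductive, the isotypic
projections $A\to B$ and $A\to W$ are maps of $B$-bimodules. So $B$
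and $W$ are flat over $C$, and their fibres are $(A|_\p)^G$ and
$(A|_\p)^\theta$. The projections also show that $NA\cap B=N$ for
every right ideal $N$ of $B$, and $NA\cap W=N$ for every right
$B$-submodule $N$ of $W$. The same holds on the left. As $A$ is
noetherian, it follows that $B$ is a family over $C$ and that $W$ is a
finite $B$-bimodule.

Put $d=\dim S^G$. By Lemma \ref{lem4.2}, $W|_\q[d]$ is a normalized
dualizing complex for $B|_\q=S^G$. The first assertion now follows
from Lemma \ref{lem4.1} and Corollary \ref{cor2.3}. The second follows
from Theorem \ref{thm0.1}(b) applied to $B$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor0.3}]
A commutative noetherian connected graded algebra satisfies $\chi$ and
has finite cohomological dimension, so (a) follows from Theorems
\ref{thm1.1} and \ref{thm0.1}(a). For (b), a nonempty open subset of
$\Spec\mb{Z}$ contains the generic point and all but finitely many
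closed points.
\end{proof}

\section{\bf The Cohen-Macaulay locus}
\label{sec5}

In the proofs of Theorems \ref{thm0.1}(b) and \ref{thm0.2}, the
canonical module came with a flat lift. In this section we give two
general situations in which a flat lift exists generically. Recall
that $A$ is \emph{strongly noetherian} over $C$ if $A\otimes_CC'$ is
noetherian for every commutative noetherian $C$-algebra $C'$. Suppose
that $A$ is strongly noetherian and that $C$ is a domain, finitely
generated over a field or over $\mb{Z}$. Artin, Small and Zhang proved
that every finite $A$-module then becomes flat over $C$ after
shrinking \cite[Theorem 0.1]{ASZ}.

\begin{theorem}
\label{thm5.1}
Let $A$ and $C$ be as in Theorem {\rm \ref{thm0.1}}, and let $U$ be
the set of $\p$ such that $A|_\p$ is AS-Cohen-Macaulay of dimension
$d$ and has a balanced dualizing complex.
\begin{enumerate}
\item[(a)] $U$ is stable under generization.
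\item[(b)] If $\dim C\leq1$, or if $A$ is strongly noetherian over
$C$, then $U$ is open.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $\q\in U$ and $\p\subseteq\q$. By Theorem \ref{thm1.1}, the
balanced dualizing complex of $A|_\q$ is concentrated in degree $-d$.
So $A|_\q$ has cohomological dimension $d$ on both sides, by Corollary
\ref{cor2.3}. By Lemma \ref{lem3.1}, $A|_\p$ has a balanced dualizing
complex and has no local cohomology in degrees greater than $d$.

For a connected graded algebra $B$, the vanishing of $H^i_\m(B)$ for
all $i<d$ is equivalent to that of $\Ext^i_B(k,B)$ for all $i<d$. The
latter passes from $A|_\q$ to $A|_\p$, by Lemma \ref{lem1.3}(a)
applied to the graded pieces of $\Hom_A(L,A)\otimes_CC_\q$, where $L$
is a resolution of $C$ by finite free modules. The left side is
similar. Since the dualizing complex of $A|_\p$ is nonzero, its local
cohomology in degree $d$ is nonzero, and $\p\in U$.

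(b) Both hypotheses pass to factor rings and localizations of $C$. By
(a) and Lemma \ref{lem1.3}(b), we may assume that $C$ is a regular
domain whose generic point lies in $U$, and we must show that $U$
contains a nonempty open set. The balanced dualizing complex of $A_K$
has the form $\omega[d]$ for a finite bimodule $\omega$. By Lemma
\ref{lem3.3}, after shrinking we have $\omega=W\otimes_CK$ for a
finite bimodule $W$ which is torsionfree over $C$. If $\dim C\leq1$,
then $W$ is flat. If $A$ is strongly noetherian, then $W$ is flat
after shrinking again. In either case Lemma \ref{lem4.1} and Corollary
\ref{cor2.3} complete the proof.
\end{proof}

\begin{remark}
\label{rem5.2}
We have not been able to decide whether $U$ is open for every family.
By Theorem \ref{thm0.1}(a), all fibres near a point of $U$ have
balanced dualizing complexes. What is missing is the generic flatness
of the single bimodule $W$ in the proof above.
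\end{remark}

\end{document}
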